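\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\self}{\Gamma\cdot\Gamma}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\Zbar}{\overline{Z}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Lifting tropical self intersections by interpolation}
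\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Len and Satriano proved that every rational internal divisor on a smooth tropical plane curve of genus $g\leq 1$ comes from intersecting two algebraic curves with that tropicalization. We give a short proof. One passes a curve through lifts of all but $g$ of the chips, and linear equivalence forces the positions of the others; the remaining cases are limits of these. The argument also recovers their theorem on the dimension of the realizable locus, and proves their conjecture on internal divisors in arbitrary genus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose that two plane curves have the same tropicalization $\Gamma$. Where on $\Gamma$ can their common points land? The lifting theorems of \cite{OP,OR} count the points over each connected component of a tropical intersection, so they do not locate anything when that component is all of $\Gamma$. Morrison \cite{Mor} found a necessary condition, namely linear equivalence with the stable intersection $\self$, and Len and Satriano \cite{LS} found a sufficient one. Our purpose is to give a simpler proof of the two main theorems of \cite{LS}.

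Let $K$ be an algebraically closed field with a non-trivial valuation $\nu$ and value group $\Lambda\subseteq\RR$. Throughout, $C\subset\GG_m^2$ is a curve whose tropicalization $\Gamma$ is smooth of genus $g$, and $d$ is the degree of $\self$. A divisor in $|\self|$ is \emph{$C$-realizable}, or simply \emph{realizable}, if it equals $\Trop(C\cap C')$ for some curve $C'$ with $\Trop(C')=\Gamma$. Such a divisor is \emph{rational}, meaning that its points have coordinates in $\Lambda$.

\begin{maintheorem}[Len--Satriano]\label{thm:polyhedral}
If $\Lambda=\RR$, then the $C$-realizable divisors form a balanced polyhedral complex of pure dimension $d-g$.
\end{maintheorem}

\noindent As in \cite{LS}, this is understood as a statement about the preimage of the realizable locus in $\Gamma^d\subset\RR^{2d}$. The second theorem exhibits a large part of this locus when $g\leq1$.

\begin{definition}[\cite{LS}]\label{def:internal}
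For $g=1$, a member of $|\self|$ is \emph{internal} if the cycle of $\Gamma$ carries two or more of its chips, or carries a chip that is not at a vertex. For $g=0$, all members of $|\self|$ are internal.
\end{definition}

\begin{maintheorem}[Len--Satriano]\label{thm:main}
If $g\leq 1$, then all rational internal divisors are $C$-realizable. This includes the rational members of $|\self|$ supported on the minimal skeleton.
\end{maintheorem}

We deduce Theorem \ref{thm:main} from a criterion that holds in every genus. In Section \ref{sec:higher}, the same criterion settles \cite[Conjecture 5.3]{LS}.

\begin{maintheorem}\label{thm:criterion}
Let $\calD\in|\self|$ be rational. Suppose that the support of $\calD$ contains $g$ distinct points, none of them a vertex, whose complement in $\Gamma$ is connected. Then $\calD$ is $C$-realizable.
\end{maintheorem}

The proof of Theorem \ref{thm:main} in \cite{LS}, which is the only earlier one we know, has four stages. A study of deformations of $\Gamma$ produces a $(d-g)$-dimensional family of realizable divisors. The internal divisors are then shown to be connected in codimension one, realizability is carried from cell to cell by the balancing condition, and a descent argument treats the case $\Lambda\neq\RR$. None of these stages is needed here. By Pick's formula, there are enough curves $C'$ to prescribe $d-g$ of the intersection points. The other $g$ chips then have a known linear equivalence class, and in the situation of Theorem \ref{thm:criterion} that class contains only one effective divisor. Apart from basic facts on plane curves, our proof of Theorem \ref{thm:main} quotes two tropical results, both of which the original proof also needs: the fundamental theorem of tropical geometry and Morrison's necessary condition.

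Several ideas come from earlier work. From \cite{LS} we keep the replacement of an equation $h$ by $f+th$, where $f$ defines $C$, and the idea of tropicalizing the preimage of a linear system in $C^d$. Lifting chips and passing a divisor through the lifts is the argument behind Baker's specialization lemma \cite{Bak}; it is combined with uniqueness of tropical divisors in work on chains of loops such as \cite{CJP}. The $g$ points in Theorem \ref{thm:criterion} form a break divisor in the sense of Mikhalkin and Zharkov \cite{MZ}, and their rigidity (Lemma \ref{lem:rigid}) is well known. Baker and Rabinoff \cite{BR} used break divisors to lift rational functions. Closest to Theorem \ref{thm:criterion} is a result of Jell \cite[Theorem 3.2]{Jel}, who builds on \cite{BR} to lift a break divisor supported on two-valent points to any compatible divisor class on a Mumford curve. Our criterion is a counterpart for plane curves, and interpolation lets us prove it without that result or any use of Jacobians.

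For pure dimensionality of tropical linear series in general, see \cite{Dup,CDI}. A different sufficient condition for lifting intersections of plane curves is given in \cite{Suk}.

\section{Background}

Write $\trop(z)=(-\nu(z_1),\dots,-\nu(z_n))$ for $z\in\GG_m^n(K)$. For a closed subvariety $Y\subseteq\GG_m^n$, let $\Trop(Y)$ be the closure of $\trop(Y(K))$ in $\RR^n$. Since $K$ is algebraically closed, $\Lambda$ is dense in $\RR$. We use the fundamental theorem and the structure theorem in the following form. Part (2) is needed only for Theorem \ref{thm:polyhedral}.

\begin{theorem}[{\cite[Theorems 3.2.3 and 3.3.5]{MS}}]\label{thm:MS}
Let $Y\subseteq\GG_m^n$ be closed and irreducible.
\begin{enumerate}
\item For each $w\in\Trop(Y)\cap\Lambda^n$, the points $y\in Y(K)$ with $\trop(y)=w$ are Zariski dense in $Y$.
\item $\Trop(Y)$ is the support of a balanced weighted polyhedral complex of pure dimension $\dim Y$.
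\end{enumerate}
\end{theorem}

Let $f=\sum a_mz^m$ be an equation for $C$, with Newton polygon $P$. Smoothness of $\Gamma$ means that the numbers $\nu(a_m)$ induce a subdivision of $P$ into lattice triangles of area $\frac12$. In particular, $a_m\neq0$ for every $m\in P\cap\ZZ^2$. The curve $\Gamma$ is dual to this triangulation. Thus it is connected and trivalent, its edges have weight $1$, and $g$ is the number of interior lattice points of $P$. The stable intersection $\self$ has one chip at each vertex, so
\[
d=2\area(P).
\]
An equality $\Trop(C')=\Gamma$ includes the weights, and hence implies that the Newton polygon of $C'$ is a translate of $P$. We recall the proof of a standard fact.

\begin{lemma}\label{lem:smooth}
The curve $C$ is smooth and irreducible.
\end{lemma}

\begin{proof}
At a point $z\in C(K)$, the terms $a_mz^m$ of least valuation are indexed by the vertices of an edge or a triangle of the triangulation. Some affine function $\lambda\colon\ZZ^2\to\ZZ$ is $1$ at one of these vertices and $0$ at the others. Then $\sum\lambda(m)a_mz^m$ has a unique term of least valuation, so it is non-zero. This sum is a linear combination of $f$ and its partial derivatives at $z$, so $z$ is a smooth point.

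A factorization of $f$ into non-units would divide the edges of $\Gamma$, which have weight $1$, between two non-empty balanced curves. By balancing, the three edges at any vertex would belong to the same curve. This is impossible because $\Gamma$ is connected.
\end{proof}

\subsection{Divisors}
We measure distances on $\Gamma$ by lattice length. A \emph{divisor} is a finite integer combination of points of $\Gamma$, and the coefficient of a point is the number of \emph{chips} there. Effective divisors of degree $d$ carry the topology of $\Gamma^d/S_d$. If $C\cap C'$ is finite, then $\Trop(C\cap C')$ denotes the sum of the tropicalizations of its points, with their intersection multiplicities.

Let $\phi\colon\Gamma\to\RR$ be continuous and piecewise linear, with finitely many pieces and integer slopes, and eventually constant on each ray. The coefficient of $p$ in $\ddiv(\phi)$ is minus the sum of the outgoing slopes of $\phi$ at $p$. Divisors that differ by some $\ddiv(\phi)$ are \emph{linearly equivalent}, and $|\calD|$ consists of the effective divisors equivalent to $\calD$.

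\begin{theorem}[{\cite[Theorem 1.2 and Remark 3.3]{Mor}}]\label{thm:Mor}
If $\Trop(C')=\Gamma$ and $C\cap C'$ is finite of length $d$, then $\Trop(C\cap C')\in|\self|$.
\end{theorem}

Morrison's general statement also allows chips at infinity, which record intersection points outside the torus. There are none when the length is $d$, as Lemma \ref{lem:system} will show.

\section{Realizing divisors via interpolation}\label{sec:interpolation}

Set $r=d-g$. In this section we parametrize the realizable divisors by an $r$-dimensional variety $Z\subseteq C^d$, and deduce that any $r$ rational chips can be prescribed. Theorem \ref{thm:polyhedral} and the genus $0$ case of Theorem \ref{thm:main} follow at once.

\subsection{The variety of intersections}
Let $V$ be the vector space of Laurent polynomials with exponents in $P$, and let $\Cbar$ be the smooth compactification of $C$.

\begin{lemma}\label{lem:system}
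There is a base point free linear system $L=\{D_h\mid h\in V\setminus Kf\}$ on $\Cbar$, of degree $d$ and dimension $r$, such that $D_h|_C=C\cap\{h=0\}$.
\end{lemma}

\begin{proof}
If $P$ has $b$ boundary lattice points, then Pick's formula gives $d=2g+b-2$. Hence $\dim V=g+b=r+2$. The monomials of $V$ embed $\GG_m^2$ in $\PP^{r+1}$, and the closure of the image is the toric surface of $P$, which has degree $2\area(P)=d$ \cite[Section 5.3]{Ful}. The hyperplane $f=0$ avoids the torus fixed points, since $a_m\neq0$ at the vertices of $P$. It therefore contains no boundary curve, and cuts out the closure of $C$. So this closure has degree $d$, and we let $D_h$ be the pullback of the hyperplane $h=0$ to its normalization $\Cbar$.

An element of $V$ that vanishes on $C$ is a multiple of $f$, and the multiplier is constant because Newton polygons add under multiplication. Thus $L\cong\PP(V/Kf)$ has dimension $r$.
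\end{proof}

Define
\[
Z=\{(z_1,\dots,z_d)\in C^d\mid z_1+\dots+z_d\in L\}\subseteq\GG_m^{2d}.
\]

\begin{proposition}\label{prop:Z}
The set $Z$ has the following properties.
\begin{enumerate}
\item It is Zariski closed and of pure dimension $r$.
\item Its projection to the first $r$ factors contains a non-empty open subset of $C^r$.
\item A divisor $p_1+\dots+p_d$ is realizable if and only if $(p_1,\dots,p_d)\in\trop(Z(K))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\Zbar$ be the preimage of $L$ under the finite map $\Cbar^d\to\Cbar^d/S_d$. It is closed, and $Z=\Zbar\cap C^d$. Since $L$ is irreducible, some component of $\Zbar$ maps onto $L$. The fibers are $S_d$-orbits, so the translates of that component cover $\Zbar$. Hence every component maps onto $L$ and has dimension $r$. A general member of $L$ is supported on $C$, so every component meets $C^d$. Thus $Z$ is open and dense in $\Zbar$.

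(2) Containing a given effective divisor of degree $r$ imposes at most $r$ linear conditions on $L\cong\PP^r$, so the projection $\Zbar\to\Cbar^r$ is surjective. The image of $Z$ is therefore dense, and it is constructible.

(3) Suppose that $C'=\{h=0\}$ realizes $p_1+\dots+p_d$. After multiplying by a monomial, we have $h\in V\setminus Kf$. The divisor $D_h|_C$ has degree $d$, so it is all of $D_h$. Ordering its points gives a point of $Z$ over $(p_1,\dots,p_d)$.

Conversely, let $(z_1,\dots,z_d)\in Z(K)$, with $\sum z_i=D_h$. As in \cite{LS}, put $C'=\{f+th=0\}$, where $t\in K^*$ has large valuation. All the $a_m$ are non-zero, so the coefficients of $f+th$ have the same valuations as those of $f$, and $\Trop(C')=\Gamma$. On $C$ we have $f+th=th$, so $C\cap C'=\sum z_i$. By Theorem \ref{thm:Mor} the divisor $\sum\trop(z_i)$ lies in $|\self|$, and $C'$ realizes it.
\end{proof}

\begin{corollary}\label{cor:tools}
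\leavevmode
\begin{enumerate}
\item For every rational effective divisor $\calE$ of degree $d-g$, there is an effective divisor $\calB'$ of degree $g$ such that $\calE+\calB'$ is realizable.
\item A rational divisor that is a limit of realizable divisors is realizable.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Write $\calE=p_1+\dots+p_r$. By Theorem \ref{thm:MS}(1), the lifts of $(p_1,\dots,p_r)$ are Zariski dense in $C^r$. By Proposition \ref{prop:Z}(2), one of them extends to a point of $Z$. Now apply Proposition \ref{prop:Z}(3).

(2) The set $\Trop(Z)$ is closed and $S_d$-invariant, so any ordering of the limit is a rational point of $\Trop(Z)$. It lifts to $Z(K)$ by Theorem \ref{thm:MS}(1), applied to a component of $Z$.
\end{proof}

\subsection{Theorem \ref{thm:polyhedral}, and Theorem \ref{thm:main} in genus $0$}

\begin{proof}[Proof of Theorem \ref{thm:polyhedral}]
Since $\Lambda=\RR$, Proposition \ref{prop:Z}(3) and Theorem \ref{thm:MS}(1) identify the preimage of the realizable locus in $\Gamma^d$ with $\Trop(Z)$. Every component of $Z$ has dimension $d-g$. Apply Theorem \ref{thm:MS}(2) to each of them, and add the weights on a common refinement.
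\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $g=0$]
In Corollary \ref{cor:tools}(1) we have $\calB'=0$, so every rational effective divisor of degree $d$ is realizable.
\end{proof}

\section{Internal divisors}\label{sec:internal}

In positive genus we must locate the $g$ chips that interpolation does not control. The following lemma does this.

\begin{lemma}\label{lem:rigid}
Let $S\subset\Gamma$ be a finite set that contains no vertex and has connected complement, and let $\calB$ be the sum of its points. Then $|\calB|=\{\calB\}$.
\end{lemma}

\begin{proof}
Suppose that $\calB+\ddiv(\phi)$ is effective, and let $M$ be the non-empty closed set where $\phi$ is minimal. At a boundary point $p$ of $M$, the outgoing slopes of $\phi$ are non-negative integers, not all zero, and their sum is at most the coefficient of $p$ in $\calB$. Hence $p\in S$, and the two slopes at $p$ are $0$ and $1$. It follows that $M$ has no isolated points, and that $M\setminus S$ is a non-empty open and closed subset of $\Gamma\setminus S$. So $M$ contains $\Gamma\setminus S$, and $\phi$ is constant.
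\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Write $\calD=\calE+\calB$, where $\calB$ is the sum of the $g$ given points. Corollary \ref{cor:tools}(1) provides a realizable divisor $\calE+\calB'$ with $\calB'$ effective. Both $\calE+\calB$ and $\calE+\calB'$ lie in $|\self|$, so $\calB'\in|\calB|$. By Lemma \ref{lem:rigid}, $\calB'=\calB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $g=1$]
Let $\calD$ be rational and internal. If $\calD$ has a chip in the interior of an edge of the cycle, then removing that point leaves $\Gamma$ connected, and Theorem \ref{thm:criterion} applies.

Otherwise $\calD\geq v+w$ for two vertices $v,w$ of the cycle, possibly equal. We slide these two chips in opposite directions. Let $\alpha$ be an arc of the cycle with endpoints $v$ and $w$, taken to be a single point if $v=w$. For small positive $\epsilon\in\Lambda$, define $\phi_\epsilon=\min\{\epsilon,\dist(\,\cdot\,,\alpha)\}$ on the cycle, and extend it by a constant on each attached tree. Then
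\[
\calD_\epsilon:=\calD+\ddiv(\phi_\epsilon)=\calD-v-w+v_\epsilon+w_\epsilon,
\]
where $v_\epsilon,w_\epsilon$ are the two points of the cycle at distance $\epsilon$ from $\alpha$. This is a rational member of $|\self|$ with a chip in the interior of an edge of the cycle, so it is realizable by the first case. Since $\calD_\epsilon\to\calD$ as $\epsilon\to0$, Corollary \ref{cor:tools}(2) shows that $\calD$ is realizable.

Finally, the minimal skeleton is the cycle. It has at least three vertices, so $d\geq3$, and any member of $|\self|$ supported on it is internal.
\end{proof}

\begin{example}
Let $f=1+t(x+x^{-1}+y+y^{-1})$ with $\nu(t)=1$. Then $\Gamma$ is the square with vertices $(\pm1,\pm1)$ together with four diagonal rays, and $d=4$. Put $p=(2,2)$, $q=(3,3)$ and $v=(1,-1)$. The divisor $p+q+2v$ is internal. Choose general lifts to $C$ of $p$, $q$ and $(1,\epsilon-1)$, and pass a curve $c_1x+c_2x^{-1}+c_3y+c_4y^{-1}=0$ through them. Its fourth intersection point with $C$ is forced to lie over $(1-\epsilon,-1)$. Letting $\epsilon$ tend to $0$ shows that $p+q+2v$ is realizable.
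\end{example}

\section{Generalization to higher genus}\label{sec:higher}

Not every rational member of $|\self|$ is realizable \cite[Theorem 5.2]{LS}. Len and Satriano proposed the following sufficient condition in arbitrary genus. Fix vertices $v_1,\dots,v_k$ and edges $e_1,\dots,e_{d-k}$, with repetitions allowed. They determine a \emph{cell} $\sigma$, consisting of the divisors
\[
v_1+\dots+v_k+p_1+\dots+p_{d-k}\in|\self|
\]
with $p_i$ in the interior of $e_i$. The divisors of $\sigma$ are called \emph{internal} if $\dim\sigma=d-g-k$, and \cite[Conjecture 5.3]{LS} predicts that they are realizable.

\begin{corollary}
If $\dim\sigma=d-g-k$, then every rational divisor in $\sigma$ is $C$-realizable. When $\Lambda=\RR$, so is every divisor in the closure of $\sigma$.
\end{corollary}

\begin{proof}
Orient the edges of $\Gamma$, and let $e_i^*$ be the linear form on $H_1(\Gamma,\RR)$ that records the coefficient of $e_i$. Let $\rho\leq g$ be the rank of these forms. Given $\calD\in\sigma$, move each $p_i$ by a small signed distance $s_i$ to a point $p_i'$. Assign slope $1$ to the segment directed from $p_i$ to $p_i'$, adding slopes where segments overlap, and assign slope $0$ elsewhere. If $\sum s_ie_i^*=0$, then these slopes integrate to zero around every cycle, so they define a function $\phi$ with $\ddiv(\phi)=\sum(p_i'-p_i)$. The moved divisor then lies in $\sigma$. Hence $\dim\sigma\geq d-k-\rho$, and the hypothesis forces $\rho=g$.

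After renumbering, $e_1^*,\dots,e_g^*$ form a basis of the dual of $H_1(\Gamma,\RR)$. The edges $e_1,\dots,e_g$ are then distinct and bounded, and no cycle avoids all of them. Deleting their interiors leaves a forest of Euler characteristic $(1-g)+g=1$, that is, a tree. Therefore $\Gamma\setminus\{p_1,\dots,p_g\}$ is connected, and Theorem \ref{thm:criterion} gives the first claim. The second follows from Corollary \ref{cor:tools}(2).
\end{proof}

\begin{thebibliography}{CDI+25}

\bibitem[Bak08]{Bak}
M.~Baker.
\newblock Specialization of linear systems from curves to graphs.
\newblock {\em Algebra Number Theory}, 2(6):613--653, 2008.

\bibitem[BR15]{BR}
M.~Baker and J.~Rabinoff.
\newblock The skeleton of the Jacobian, the Jacobian of the skeleton, and lifting meromorphic functions from tropical to algebraic curves.
\newblock {\em Int. Math. Res. Not.}, 2015. arXiv:1308.3864.

\bibitem[CDI+25]{CDI}
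C.-W. Chang, M.~Dupraz, H.~Iriarte, D.~Jensen, D.~Karp, S.~Payne, and J.~Wang.
\newblock Tropical linear series and matroids.
\newblock arXiv:2508.20062, 2025.

\bibitem[CJP15]{CJP}
D.~Cartwright, D.~Jensen, and S.~Payne.
\newblock Lifting divisors on a generic chain of loops.
\newblock {\em Canad. Math. Bull.}, 58(2):250--262, 2015.

\bibitem[Dup25]{Dup}
M.~Dupraz.
\newblock Tropical linear systems and the realizability problem.
\newblock arXiv:2506.21268, 2025.

\bibitem[Ful93]{Ful}
W.~Fulton.
\newblock {\em Introduction to Toric Varieties}.
\newblock Princeton University Press, 1993.

\bibitem[Jel20]{Jel}
P.~Jell.
\newblock Constructing smooth and fully faithful tropicalizations for Mumford curves.
\newblock {\em Selecta Math.}, 26, 2020. arXiv:1805.11594.

\bibitem[LS20]{LS}
Y.~Len and M.~Satriano.
\newblock Lifting tropical self intersections.
\newblock {\em J. Combin. Theory Ser. A}, 170:105138, 2020. arXiv:1806.01334.

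\bibitem[Mor15]{Mor}
R.~Morrison.
\newblock Tropical images of intersection points.
\newblock {\em Collect. Math.}, 66(2):273--283, 2015. Numbering as in arXiv:1403.0548.

\bibitem[MS15]{MS}
D.~Maclagan and B.~Sturmfels.
\newblock {\em Introduction to Tropical Geometry}.
\newblock American Mathematical Society, 2015.

\bibitem[MZ08]{MZ}
G.~Mikhalkin and I.~Zharkov.
\newblock Tropical curves, their Jacobians and theta functions.
\newblock In {\em Curves and Abelian Varieties}, Contemp. Math. 465, pages 203--230, 2008.

\bibitem[OP13]{OP}
B.~Osserman and S.~Payne.
\newblock Lifting tropical intersections.
\newblock {\em Doc. Math.}, 18:121--175, 2013.

\bibitem[OR13]{OR}
B.~Osserman and J.~Rabinoff.
\newblock Lifting nonproper tropical intersections.
\newblock In {\em Tropical and Non-Archimedean Geometry}, Contemp. Math. 605, pages 15--44, 2013.

\bibitem[Suk22]{Suk}
M.~Sukenaga.
\newblock Tropical lifting problem for the intersection of plane curves.
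\newblock arXiv:2210.09696, 2022.

\end{thebibliography}

\end{document}
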